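\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{props}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{Optimal Twisting of Operator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp quantitative solution to the three space problem for the operator Hilbert space $OH$. If an operator space has a subspace completely isomorphic to $OH$ with quotient completely isomorphic to $OH$, then its $n$-dimensional subspaces are at completely bounded distance $O(\log n)$ from $OH_n$. This order is attained, and so is every slower order which is Lipschitz in $\log n$. We obtain a continuum of Hilbertian solutions, none of which embeds completely isomorphically in another. We also show that, for every Banach space $X$, the extension induced by interpolation between $\min(X)$ and $\max(X)$ splits over each $n$-dimensional subspace with a constant of exact order $\log n$. It is always completely singular and completely cosingular, which answers a question of Corr\^ea.
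\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Overview}
This work measures how far from trivial the solutions to Palais' problem for operator spaces can be. The classical problem asks whether a Banach space with a Hilbertian subspace and a Hilbertian quotient by that subspace is isomorphic to a Hilbert space. Counterexamples were found by Enflo, Lindenstrauss and Pisier \cite{ELP} and by Kalton and Peck \cite{KP}. These papers also show that such a space is never very far from a Hilbert space: the type $2$ constant computed with $n$ vectors is $O(\log n)$. Morales and Su\'arez \cite{MS} gave nontrivial examples in which the Euclidean distortion of the $n$-dimensional subspaces grows arbitrarily slowly.

Corr\^ea \cite{Correa} posed the problem for Pisier's operator Hilbert space $OH$ and solved it in the negative. He considered the spaces $o(X)(\theta)=(\min(X),\max(X))_\theta$ and their derived spaces in the sense of Rochberg and Weiss \cite{RW}, which fit into sequences
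\begin{equation}\label{eq:do}
0\longrightarrow o(X)(\theta)\longrightarrow do(X)(\theta)\longrightarrow o(X)(\theta)\longrightarrow 0 .
\end{equation}
These split as sequences of Banach spaces. His main theorem \cite[Theorem 4.1]{Correa} is that they are completely singular and completely cosingular for $X=\ell_p$, $1<p<\infty$. The case $p=2$, $\theta=\frac12$ gives a complete extension of $OH$ which is isomorphic to $\ell_2$ and not completely isomorphic to $OH$. A second, inequivalent, extension comes from the row and column spaces. The argument does not cover $p=1$, and \cite[Question 7.3]{Correa} asks for which Banach spaces the conclusion holds. We know of no later progress on these problems. We improve on \cite{Correa} in three ways.

First, the conclusion holds for \emph{every} Banach space, in a uniform and sharp form. If $E$ is any $n$-dimensional subspace of any Banach space $X$, the least c.b.\ norm $\lambda(E)$ of a lifting of $E$ in \eqref{eq:do} satisfies
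\[
\frac{\sin\pi\theta}{21}\,\log n\ \le\ \lambda(E)\ \le\ 8\log(en),
\]
and a similar estimate holds for quotients (Theorem \ref{thm:A}). The proof in \cite{Correa} finds a logarithm by testing on rows of unit vectors, and it needs complemented copies of $\ell_p$ to control the possible liftings. We compare two different test matrices instead, so that the unknown lifting cancels and no complementation is needed.

Second, the logarithm cannot be exceeded by any solution to Palais' problem. For \emph{every} complete extension $X$ of $OH$, Hilbertian or not, there is a constant $K$ such that
\[
d_{cb}(G,OH_n)\le K\log(en)\qquad\text{whenever } G\subset X,\ \dim G=n
\]
(Theorem \ref{thm:B}). The only earlier bound we know of is $\sqrt n$, valid in every operator space \cite{PisierOH}. The difficulty is that Banach space estimates, applied to $N\times N$ matrices, depend on $N$. We remove this dependence with a version of the convex split lemma of Anshu, Devabathini and Jain \cite{ADJ}, a tool from quantum information theory.

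Third, the slower rates occur too. For every nondecreasing unbounded $\omega$ with $\omega(1)=1$ and $\omega(2n)\le\omega(n)+1$ there is a Hilbertian, completely singular and completely cosingular extension of $OH$ for which the largest of the above distances has order $\omega(n)$ (Theorem \ref{thm:C}). This gives a continuum of solutions which are pairwise incomparable as operator spaces.

The rest of the introduction fixes notation. Section \ref{sec:2} defines the constants that we estimate and collects what we need about interpolation. The three theorems are proved in Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5}, and Section \ref{sec:6} lists some problems left open. Results of \cite{Correa} are numbered as in its arXiv version.

\subsection{Operator spaces}
Our general reference is \cite{PisierBook}. Scalars are complex and $\log$ is the natural logarithm. Matrices may be rectangular, and a linear map acts on them entrywise without change of notation. We write $a\lesssim b$ if $a\le Kb$ for an absolute constant $K$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The completely bounded Banach--Mazur distance is denoted by $d_{cb}$.

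For a Banach space $X$ and $x\in M_N(X)$, the norm $\|x\|_{\min}$ is the supremum of $\|f(x)\|_{M_N}$ over the unit ball of $X^*$. Every bounded map defined on $\max(X)$ is completely bounded with the same norm. We have $\min(X)^*=\max(X^*)$ and $\max(X)^*=\min(X^*)$. An operator space is \emph{homogeneous} if $\|T\|_{cb}=\|T\|$ for all operators $T$ on it.

For $x=\sum_i x_i\otimes e_i\in M_N(\ell_2)$ put $|x|_r^2=\sum_i x_ix_i^*$ and $|x|_c^2=\sum_i x_i^*x_i$. The row and column norms are $\|x\|_R=\||x|_r\|$ and $\|x\|_C=\||x|_c\|$, and
\begin{equation}\label{eq:OH}
\|x\|_{OH}^2=\Big\|\sum_i x_i\otimes\overline{x_i}\Big\|=\max_{\rho,\sigma}\sum_i\tr(\rho^{1/2}x_i\sigma^{1/2}x_i^*),
\end{equation}
where $\rho,\sigma$ are positive matrices of trace one. The spaces $R$, $C$ and $OH$ are homogeneous, and the $n$-dimensional subspaces and quotients of $OH$ are completely isometric to $OH_n$. If the entries of $x$ lie in an $n$-dimensional subspace, then
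\begin{equation}\label{eq:quarter}
\max\{\|x\|_R,\|x\|_C\}\le n^{1/4}\|x\|_{OH}.
\end{equation}
For these facts see \cite{PisierOH} or \cite[Chapters 7 and 10]{PisierBook}.

\section{Complete twisted sums}\label{sec:2}
\subsection{Lifting and extension constants}
We use the terminology of \cite{Correa}. An exact sequence of operator spaces
\[
0\longrightarrow Y\stackrel{j}{\longrightarrow}X\stackrel{q}{\longrightarrow}Z\longrightarrow0
\]
is an \emph{extension sequence} if $j$ is a complete isomorphism onto its image and $q$ is a \emph{complete surjection}, meaning that it induces a complete isomorphism of $X/\ker q$ onto $Z$. When $Y=Z$ we call $X$ a \emph{complete extension} of $Y$. The sequence is \emph{completely singular} if no restriction of $q$ to an infinite dimensional subspace is a complete isomorphism onto its image. It is \emph{completely cosingular} if there is no map $p$ from $X$ onto an infinite dimensional operator space such that both $p$ and $pj$ are complete surjections.

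\begin{definition}
A \emph{lifting} of a finite dimensional subspace $E\subset Z$ is a linear map $s:E\to X$ with $qs=Id_E$. We denote by $\lambda(E)$ the infimum of $\|s\|_{cb}$ over all liftings. If $Q:Y\to F=Y/V$ is the quotient map onto a finite dimensional quotient, we denote by $\mu(F)$ the infimum of $\|\tilde Q\|_{cb}$ over all $\tilde Q:X\to F$ with $\tilde Qj=Q$.
\end{definition}

\begin{lemma}\label{lem:sing}
If $\inf\{\lambda(E):\dim E=n\}\to\infty$, the sequence is completely singular. If $\inf\{\mu(F):\dim F=n\}\to\infty$, it is completely cosingular.
\end{lemma}
\begin{proof}
If $q|_W$ is a complete isomorphism onto its image, then its inverse lifts all finite dimensional subspaces of $q(W)$ with one bound. If $p$ and $pj$ are complete surjections, their range is completely isomorphic to $Y/V$ with $V=\ker pj$. Thus $Y\to Y/V$ has a completely bounded extension to $X$. Composing with quotient maps gives one bound for $\mu(Y/V')$, for all closed $V'\supset V$ of finite codimension.
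\end{proof}

We call the sequence \emph{normalized} if $j$ is a complete isometry and $q$ induces a complete isometry of $X/j(Y)$ onto $Z$. This can always be arranged. Let $\iota:Y\to B(H)$ be a complete isometry, and use Wittstock's extension theorem to find a completely bounded $\tilde\iota:X\to B(H)$ with $\tilde\iota j=\iota$. For small $\varepsilon$ and large $t$, the matrix norms $\max\{\varepsilon\|\xi\|,\|\tilde\iota\xi\|,t\|q\xi\|\}$ define an equivalent operator space structure on $X$ for which the pair $(j,tq)$ is normalized. This changes $\lambda$, $\mu$ and the distances $d_{cb}$ by factors that depend only on the constants of the original sequence.

\subsection{Complex interpolation}
We only interpolate between two operator space structures $X_0,X_1$ on one Banach space $X$, or between two equivalent norms. Let $\mathcal F=\mathcal F(X_0,X_1)$ be the space of bounded continuous $X$-valued functions on the strip $0\le\Rea z\le1$ which are analytic in its interior. For $f\in M_N(\mathcal F)$ set
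\[
\|f\|=\max_{k=0,1}\ \sup_{t\in\mathbb R}\|f(k+it)\|_{M_N(X_k)}.
\]
Fix $0<\theta<1$. The spaces $X_\theta=\{f(\theta):f\in\mathcal F\}$ and $dX_\theta=\{(f(\theta),f'(\theta)):f\in\mathcal F\}$ carry the quotient structures, and $\|\cdot\|_\theta$ denotes the matrix norms of $X_\theta$. Put
\[
\beta=\frac2\pi\sin\pi\theta .
\]
A conformal map of the strip onto the unit disc sending $\theta$ to $0$ has derivative of modulus $1/\beta$ at $\theta$. Hence every bounded analytic function $h$ on the strip, with scalar or matrix values, satisfies
\begin{equation}\label{eq:schwarz}
\beta\|h'(\theta)\|\le\sup_z\|h(z)\|.
\end{equation}
By \cite[Proposition 3.2]{Correa} and its proof, $\|(0,y)\|=\beta\|y\|_\theta$, and the maps $j(y)=(0,y/\beta)$ and $q(x,y)=x$ make $dX_\theta$ a normalized complete extension of $X_\theta$. In particular,
\begin{equation}\label{eq:triangle}
\|(f(\theta),y)\|\le\|f\|+\beta\|y-f'(\theta)\|_\theta .
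\end{equation}
Constant functions show that $\|(x,0)\|=\|x\|$ for $x\in X$, so $dX_\theta$ is isomorphic to $X\oplus X$ as a Banach space.

No reflexivity is needed for duality in this situation. For two equivalent norms $B_0,B_1$ on a Banach space,
\begin{equation}\label{eq:dual}
\big((B_0,B_1)_\theta\big)^*=(B_0^*,B_1^*)_\theta\quad\text{isometrically}.
\end{equation}
Indeed, the left side is the upper space $(B_0^*,B_1^*)^\theta$ \cite[Theorem 4.5.1]{BL}. This contains the right side isometrically \cite{Bergh}, and here the two coincide as sets. Likewise
\begin{equation}\label{eq:cbdual}
(X_\theta)^*=(X_0^*,X_1^*)_\theta\quad\text{completely isometrically};
\end{equation}
see \cite[Theorem 2.2]{PisierOH}. This also follows by applying \eqref{eq:dual} to the identity $S_1^N[X_\theta]=(S_1^N[X_0],S_1^N[X_1])_\theta$ of \cite[Corollary 1.4]{PisierLp}.

\section{$o(X)$ spaces}\label{sec:3}
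Throughout this section $X$ is an arbitrary Banach space, $X_0=\min(X)$ and $X_1=\max(X)$. Thus $X_\theta=o(X)(\theta)$ and $dX_\theta=do(X)(\theta)$, with the maps $j,q$ above.

\begin{theorem}\label{thm:A}
Let $0<\theta<1$. For every $n$-dimensional subspace $E$ and every $n$-dimensional quotient $F$ of $o(X)(\theta)$, the sequence \eqref{eq:do} satisfies
\begin{align*}
\frac{\sin\pi\theta}{21}\log n&\le\lambda(E)\le8\log(en),\\
\frac{\sin\pi\theta}{21}\log n-2&\le\mu(F)\le8\log(en).
\end{align*}
In particular, \eqref{eq:do} is completely singular and completely cosingular for every $X$ and every $\theta$.
\end{theorem}

\subsection{Two test matrices}
For an operator $u:\ell_2^l\to X$ let $r(u)$ be the row $[ue_1\ \cdots\ ue_l]$. Then $\|r(u)\|_{\min}=\|u\|$, and $r(uw)=r(u)w$ for scalar matrices $w$.

Fix $n$. For $t\in\{0,\theta,1\}$ let $B_t$ be the space of operators $u:\ell_2^n\to X$, normed by the norm of $r(u)$ over $X_t$. Rows are contractively complemented among matrices, so $B_\theta=(B_0,B_1)_\theta$. We identify $B_t^*$ with the operators $v:X\to\ell_2^n$ through the pairing $\tr(vu)$. Taking the supremum of $|\tr(vuw)|$ over contractions $w:\ell_2^n\to\ell_2^l$ gives
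\begin{equation}\label{eq:ideal}
\|vu\|_{S_1}\le\|v\|_{B_t^*}\|r(u)\|_{M_{1,l}(X_t)}\qquad(u:\ell_2^l\to X).
\end{equation}

The second test matrix is the one commonly used to separate $\min(\ell_2^n)$ from $\max(\ell_2^n)$; compare \cite{Paulsen}. Let $N=2^n$, and let $c_1,\dots,c_n\in M_N$ satisfy the canonical anticommutation relations. If $\tau$ is the normalized trace, then
\[
\Big\|\sum_k\alpha_kc_k\Big\|=\|\alpha\|_{\ell_2^n},\qquad\tau(c_k^*c_l)=\tfrac12\delta_{kl}.
\]
For $u:\ell_2^n\to X$ put $c(u)=\sum_kc_k\otimes ue_k$. For $y\in M_N(X)$ define $\Pi y:\ell_2^n\to X$ by $(\Pi y)e_k=(\tau(c_k^*\,\cdot\,)\otimes Id_X)(y)$. Note that $\Pi c(u)=u/2$.

\begin{lemma}\label{lem:car}
For $u:\ell_2^n\to X$, $w:X\to\ell_2^n$ and $y\in M_N(X)$ we have:
\begin{enumerate}
\item $\|c(u)\|_{\min}=\|r(u)\|_{\min}$ and $\|c(u)\|_{\max}\le\sqrt n\,\|r(u)\|_{\max}$;
\item $\|\Pi y\|\le\|y\|_{\min}$ and $|\tr(w\,\Pi y)|\le\|w\|\,\|y\|_{\max}$.
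\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $f\in X^*$ we have $\|f(c(u))\|=\|u^*f\|$, which gives the equality. If $u$ has rank one, then $\|c(u)\|_{\max}=\|u\|$. So in general $\|c(u)\|_{\max}$ is at most the projective tensor norm of $u$, which is the supremum of $|\tr(wu)|$ over contractions $w:X\to\ell_2^n$. Such a $w$ is completely contractive from $\max(X)$ to $R_n$. Hence
\[
|\tr(wu)|\le\sqrt n\,\|wu\|_{S_2}=\sqrt n\,\|w(r(u))\|_R\le\sqrt n\,\|r(u)\|_{\max}.
\]

(2) For $\alpha\in\ell_2^n$ and $f\in X^*$ we have $f((\Pi y)\alpha)=\tau\big((\sum_k\alpha_kc_k^*)f(y)\big)$, which gives the first inequality. The map $\hat w:X\to M_N$, $\hat w(\xi)=\sum_k(w\xi)_k\overline{c_k}$, has c.b.\ norm $\|w\|$ on $\max(X)$. The formula $\psi(a\otimes b)=\tau(ab^T)$ defines a state on $M_N\otimes M_N$, and $\tr(w\,\Pi y)=\psi((Id\otimes\hat w)y)$, as one checks on elementary tensors. The second inequality follows.
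\end{proof}

By interpolation, $\|c(u)\|_\theta\le n^{\theta/2}\|r(u)\|_\theta$. The key point is that this is sharp inside every $n$-dimensional subspace. We choose $u$ by Lewis' method of maximizing a determinant \cite{Lewis}.

\begin{props}\label{prop:flat}
If $E\subset X$ has dimension $n$, there is $u:\ell_2^n\to E$ with $\|r(u)\|_\theta=1$ and $\|c(u)\|_\theta\ge n^{\theta/2}/(2e)$.
\end{props}
\begin{proof}
Among the operators $\ell_2^n\to E$ in the unit ball of $B_\theta$, let $u$ maximize the modulus of the determinant, computed in some fixed basis of $E$. Then $u$ is invertible and $\|u\|_{B_\theta}=1$. For $u':\ell_2^n\to E$ and $\zeta\in\mathbb C$, maximality gives
\[
|\det(I+\zeta u^{-1}u')|\le(1+|\zeta|\,\|u'\|_{B_\theta})^n .
\]
Letting $\zeta\to0$, we get $|\tr(u^{-1}u')|\le n\|u'\|_{B_\theta}$. The Hahn--Banach theorem now provides $v$ in the unit ball of $B_\theta^*$ with $nvu=I$.

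Let $0<\kappa<1$. By \eqref{eq:dual} there are $U\in\mathcal F(B_0,B_1)$ and $V\in\mathcal F(B_0^*,B_1^*)$ of norm at most one with $U(\theta)=\kappa u$ and $V(\theta)=\kappa v$. Define
\[
M(z)=nV(z)U(z)\in M_n,\qquad W(z)=\adj(M(z))V(z):X\to\ell_2^n,
\]
where $\adj$ is the adjugate matrix (equal to $1$ if $n=1$). The function $W$ is bounded, continuous, and analytic in the open strip, and $W(\theta)=\kappa^{2n-1}v$.

Suppose $\Rea z=0$. By \eqref{eq:ideal}, $\|M(z)\|_{S_1}\le n$. The norm of $\adj M(z)$ is the product of the $n-1$ largest singular values of $M(z)$, so it is at most $e$ by the arithmetic-geometric mean inequality. Lemma \ref{lem:car}(2) gives
\begin{equation}\label{eq:left}
|\tr(W(z)\Pi y)|=\big|\tr\big(V(z)(\Pi y)\adj M(z)\big)\big|\le e\|y\|_{\min}.
\end{equation}

Suppose $\Rea z=1$, and let $\xi\in X$ be a unit vector. Extend $U(z)$ to $\tilde U:\ell_2^{n+1}\to X$ by $\tilde Ue_{n+1}=\xi/\sqrt n$. Then $\|r(\tilde U)\|_{\max}^2\le1+1/n$. By \eqref{eq:ideal}, the $n\times(n+1)$ matrix
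\[
D=nV(z)\tilde U=\big[\,M(z)\ \ \sqrt n\,V(z)\xi\,\big]
\]
has trace norm at most $n(1+1/n)^{1/2}$. Hence $\det(DD^*)\le(1+1/n)^n\le e$. On the other hand, the Cauchy--Binet formula and Cramer's rule give
\[
\det(DD^*)=|\det M(z)|^2+n\|W(z)\xi\|^2 .
\]
Therefore $\|W(z)\|\le\sqrt{e/n}$, and by Lemma \ref{lem:car}(2),
\begin{equation}\label{eq:right}
|\tr(W(z)\Pi y)|\le en^{-1/2}\|y\|_{\max}.
\end{equation}

Finally, take $f\in M_N(\mathcal F)$ with $f(\theta)=c(u)$. The function $\tr(W(z)\Pi f(z))$ takes the value $\kappa^{2n-1}/2$ at $\theta$. By \eqref{eq:left}, \eqref{eq:right} and the three lines theorem, $\kappa^{2n-1}/2\le en^{-\theta/2}\|f\|$. Take the infimum over $f$ and let $\kappa\to1$.
\end{proof}

\subsection{Liftings and duality}

\begin{props}\label{prop:lower}
If $\dim E=n$, then $\lambda(E)\ge\frac{\sin\pi\theta}{21}\log n$.
\end{props}
\begin{proof}
A lifting has the form $s(x)=(x,Tx)$ with $T:E\to X$ linear. Let $K>\|s\|_{cb}$, and take $u$ from Proposition \ref{prop:flat}. Applying $s$ to $r(u)$, we find $f\in\mathcal F(B_0,B_1)$ with $f(\theta)=u$, $f'(\theta)=Tu$ and $\|f\|\le K$. Put
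\[
g(z)=n^{(\theta-z)/2}c(f(z)).
\]
By Lemma \ref{lem:car}(1), $g\in M_N(\mathcal F)$ and $\|g\|\le Kn^{\theta/2}$. Computing $g(\theta)$ and $g'(\theta)$, we obtain
\[
\big\|\big(c(u),\,c(Tu)-\tfrac12(\log n)c(u)\big)\big\|\le Kn^{\theta/2}\le2eK\|c(u)\|_\theta .
\]
Applying $s$ to $c(u)$ gives $\|(c(u),c(Tu))\|\le K\|c(u)\|_\theta$. The difference of these two matrices is $(0,\frac12(\log n)c(u))$. So $\frac\beta2\log n\le(1+2e)K$, and it remains to note that $\pi(1+2e)<21$.
\end{proof}

\begin{props}\label{prop:upper}
If $\dim E=n$, the lifting $x\mapsto(x,0)$ of $E$ has c.b.\ norm at most $8\log(en)$.
\end{props}
\begin{proof}
Let $x\in M_m(E)$ with $\|x\|_\theta<1$, and choose $f\in M_m(\mathcal F)$ with $f(\theta)=x$ and $\|f\|\le1$. We have $\|x\|_{\min}\le1$, and expanding in an Auerbach basis of $E$ gives $\|x\|_{\max}\le n$.

Let $g$ be in the unit ball of $\mathcal F(M_m(X_0)^*,M_m(X_1)^*)$, and put $\chi(z)=\langle g(z),x\rangle$. Then $|\chi|\le1$ for $\Rea z=0$, and $|\chi|\le n$ for $\Rea z=1$. Also $|\chi|\le1$ for $\Rea z=\theta$, by \eqref{eq:dual} and invariance under vertical translations. By the three lines theorem,
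\[
|\chi(z)|\le n^{(\Rea z-\theta)_+/(1-\theta)}.
\]
Thus $|\chi|\le e$ on the disc with centre $\theta$ and radius $\min\{\theta,1-\theta\}/\log(en)$. As $\beta\le2\min\{\theta,1-\theta\}$, Cauchy's estimate gives $\beta|\chi'(\theta)|\le2e\log(en)$. Now
\[
\langle g(\theta),f'(\theta)\rangle=\langle g,f\rangle'(\theta)-\chi'(\theta),
\]
so \eqref{eq:schwarz} and \eqref{eq:dual} yield $\beta\|f'(\theta)\|_\theta\le1+2e\log(en)$. By \eqref{eq:triangle}, $\|(x,0)\|\le2+2e\log(en)\le8\log(en)$.
\end{proof}

The next lemma is a quantitative form of the duality of derived spaces, which is proved in \cite[Theorem 3.4]{Correa} under a reflexivity assumption.

\begin{lemma}\label{lem:duality}
Let $F=o(X)(\theta)/V$ be finite dimensional, and let $\lambda^*$ be the lifting constant of $V^\perp\subset X^*$ in $do(X^*)(1-\theta)$. Then $\lambda^*-2\le\mu(F)\le\lambda^*$.
\end{lemma}
\begin{proof}
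The substitution $z\mapsto1-z$ shows that $\lambda^*$ is also the lifting constant of $V^\perp$ in the derived space of $(X_0^*,X_1^*)$ at $\theta$. By \eqref{eq:cbdual}, $V^\perp\subset(X_0^*,X_1^*)_\theta$ is completely isometric to $F^*$. Write $\pair{\cdot}{\cdot}$ for the matrix valued pairing. If $f$ is a matrix over $\mathcal F(X_0,X_1)$ and $g$ is a matrix over $\mathcal F(X_0^*,X_1^*)$, then \eqref{eq:schwarz} applied to $\pair{g(z)}{f(z)}$ gives
\begin{equation}\label{eq:pairing}
\beta\big\|\pair{g'(\theta)}{f(\theta)}+\pair{g(\theta)}{f'(\theta)}\big\|\le\|f\|\,\|g\|.
\end{equation}
The formula
\[
\langle\phi,\tilde Q(x,y)\rangle=\beta\big(\langle T\phi,x\rangle+\langle\phi,y\rangle\big)\qquad(\phi\in V^\perp)
\]
is a bijection between the liftings $s(\phi)=(\phi,T\phi)$ of $V^\perp$ and the bounded maps $\tilde Q:dX_\theta\to F$ with $\tilde Qj=Q$. By \eqref{eq:pairing}, $\|\tilde Q\|_{cb}\le\|s\|_{cb}$.

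Conversely, let $\phi\in M_m(V^\perp)$ have norm less than one, and choose $g$ with $g(\theta)=\phi$ and $\|g\|\le1$. Subtracting the expression in \eqref{eq:pairing} from $\pair{\phi}{\tilde Q(f(\theta),f'(\theta))}$, we get
\[
\beta\|\pair{T\phi-g'(\theta)}{f(\theta)}\|\le(\|\tilde Q\|_{cb}+1)\|f\|
\]
for all $f$. By \eqref{eq:cbdual}, $\beta\|T\phi-g'(\theta)\|_\theta\le\|\tilde Q\|_{cb}+1$. Then \eqref{eq:triangle} gives $\|s(\phi)\|\le\|\tilde Q\|_{cb}+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Propositions \ref{prop:lower} and \ref{prop:upper} give the bounds on $\lambda$. Applied to $X^*$ and $1-\theta$, they give the bounds on $\mu$ through Lemma \ref{lem:duality}. The last assertion follows from Lemma \ref{lem:sing}.
\end{proof}

\subsection{Three space properties}

\begin{corol}
If $X$ is infinite dimensional, then $do(X)(\theta)$ is not completely isomorphic to a homogeneous operator space. In particular, it is not completely isomorphic to $o(X)(\theta)$.
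\end{corol}
\begin{proof}
The operator $(x,y)\mapsto(x,0)$ is bounded. If it were completely bounded, it would induce a completely bounded section of $q$, contrary to Theorem \ref{thm:A}. The space $o(X)(\theta)$ is homogeneous by interpolation.
\end{proof}

An operator space is \emph{$Y$-completely saturated} if each of its closed infinite dimensional subspaces contains a completely isomorphic copy of $Y$. The space $o(\ell_1)(\theta)$ is $o(\ell_1)(\theta)$-completely saturated \cite[Proposition 4.11]{Correa}. The next result settles the case $p=1$ of \cite[Proposition 4.12]{Correa}, which was left open there.

\begin{corol}
The complete extension $do(\ell_1)(\theta)$ is not $o(\ell_1)(\theta)$-completely saturated.
\end{corol}
\begin{proof}
Suppose that $x\mapsto(Sx,0)$ is a completely isomorphic embedding of $o(\ell_1)(\theta)$ into the subspace $\ell_1\times\{0\}$. By \cite{Pelczynski} there is a bounded projection $P$ of $\ell_1$ onto an infinite dimensional subspace $W\subset S(\ell_1)$. By homogeneity, $S^{-1}P$ is completely bounded on $o(\ell_1)(\theta)$. Composing it with the embedding shows that $w\mapsto(w,0)$ is completely bounded on $W$. This contradicts Theorem \ref{thm:A}.
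\end{proof}

\section{Complete extensions of $OH$}\label{sec:4}
For an infinite dimensional operator space $X$ put
\[
\delta_X(n)=\sup\{d_{cb}(G,OH_n):G\subset X,\ \dim G=n\}.
\]
If $X$ embeds completely isomorphically in $X'$, then $\delta_X/\delta_{X'}$ is bounded.

\begin{theorem}\label{thm:B}
Let $X$ be a normalized complete extension of $OH$. For every $n$-dimensional subspace $E$ of the quotient,
\[
\lambda(E)\le2+10\lceil\log_2n\rceil,\qquad\text{and}\qquad\delta_X(n)\le8+40\lceil\log_2n\rceil.
\]
Consequently $\delta_X(n)=O(\log n)$ for every complete extension of $OH$. The order is optimal: $X=do(\ell_2)(\frac12)$ satisfies $\delta_X(n)\ge\frac1{21}\log n$.
\end{theorem}

\subsection{Vector valued Hilbert--Schmidt matrices}
For a finite matrix $\xi$ over an operator space $X$, let $\|\xi\|_2$ be its norm in Pisier's space $S_2[X]$. For scalar matrices this is the Hilbert--Schmidt norm, and for $1\times1$ matrices it is the norm of $X$. We use the following properties from \cite[Chapter 1]{PisierLp}.
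\begin{enumerate}
\item[(S1)] $\|a\xi b\|_2\le\|a\|\,\|\xi\|_2\|b\|$ for scalar matrices $a,b$.
\item[(S2)] $\|\xi\oplus\eta\|_2^2=\|\xi\|_2^2+\|\eta\|_2^2$. With (S1), this gives $\|a\otimes\xi\|_2=\|a\|_2\|\xi\|_2$.
\item[(S3)] $\|T\|_{cb}=\sup\{\|T\xi\|_2:\|\xi\|_2\le1\}$.
\item[(S4)] For $Y\subset X$, the norms $\|\cdot\|_2$ over $Y$ and over $X/Y$ are the restriction and the quotient of the norm $\|\cdot\|_2$ over $X$.
\item[(S5)] Over $OH$, $\|\xi\|_2^2$ is the sum of the squares of the norms of the entries.
\end{enumerate}
These spaces were used in \cite{GP} for a Kwapie\'n theorem characterizing $OH$.

Until the end of the proof of Theorem \ref{thm:B}, $X$ is a normalized complete extension of $OH$. We first compare lifting constants with distances.

\begin{lemma}\label{lem:distance}
\begin{enumerate}
\item If $G\subset X$ has dimension $n$, then $d_{cb}(G,OH_n)\le4\max\{1,\lambda(q(G))\}$.
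\item If $\dim E=n$ and $s$ is a lifting of $E$, then $\lambda(E)\le\|s\|\,d_{cb}(s(E),OH_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $E=q(G)$, and let $s$ be a lifting with $\|s\|_{cb}\le K$, where $K\ge1$. Map $q^{-1}(E)$ onto the Hilbert space $\ell_2\oplus_2E$, with its $OH$ structure, by
\[
\xi\mapsto\big(j^{-1}(\xi-sq\xi),\,Kq\xi\big).
\]
By (S3) and (S5), this map has c.b.\ norm at most $((1+K)^2+K^2)^{1/2}\le\sqrt5K$. Its inverse $(y,z)\mapsto jy+sz/K$ has c.b.\ norm at most $\sqrt2$. Restrict it to $G$.

(2) For an isomorphism $v:OH_n\to s(E)$, homogeneity gives $\|v^{-1}s\|_{cb}\le\|v^{-1}\|\,\|s\|$. Hence $\|s\|_{cb}\le\|v\|_{cb}\|v^{-1}\|_{cb}\|s\|$.
\end{proof}

The next lemma adapts the dyadic argument of \cite{ELP,KP} to block rows. Put $\gamma=1+\sqrt2$.

\begin{lemma}\label{lem:row}
Let $\xi_1,\dots,\xi_m$ be matrices over $X$ with the same number of rows, where $m\le2^p$ for an integer $p$. Then
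\[
\Big|\,\big\|[\xi_1\ \cdots\ \xi_m]\big\|_2-\Big(\sum_i\|\xi_i\|_2^2\Big)^{1/2}\Big|\le\gamma p\Big(\sum_i\|q\xi_i\|_2^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $m=2$. By (S4), write $\xi_i=y_i+\eta_i$, where $y_i$ has entries in $j(OH)$ and $\|\eta_i\|_2$ is arbitrarily close to $\|q\xi_i\|_2$. Put $h=(\|\eta_1\|_2^2+\|\eta_2\|_2^2)^{1/2}$. The norms of $[\xi_1\ \xi_2]$ and $[y_1\ y_2]$ differ by at most $\sqrt2h$. By (S4) and (S5), the latter equals $(\|y_1\|_2^2+\|y_2\|_2^2)^{1/2}$, which differs from $(\|\xi_1\|_2^2+\|\xi_2\|_2^2)^{1/2}$ by at most $h$. This proves the case $p=1$.

In general, add zero blocks so that $m=2^p$, and apply this case to the two halves of the row. Then apply the induction hypothesis to each half, and use the triangle inequality in $\ell_2^2$. The two errors combine as required because, by (S5), $\|q\,\cdot\|_2^2$ is additive over blocks.
\end{proof}

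\subsection{Reduction to a row}
The following is a matrix form of the convex split lemma, as it is used for quantum state splitting in \cite{ADJ}. We give a direct proof. What matters is that the error does not depend on $N$.

\begin{lemma}\label{lem:split}
Let $z_1,\dots,z_n\in M_N$ be orthonormal for the Hilbert--Schmidt inner product, and let $a=(\frac1n\sum_kz_kz_k^*)^{1/2}$, so that $\|a\|_2=1$. For $m\ge1$ put $A=a^{\otimes m}$ and
\[
z_{k,i}=a^{\otimes(i-1)}\otimes z_k\otimes a^{\otimes(m-i)},\qquad Z_k=\frac1{\sqrt m}[z_{k,1}\ \cdots\ z_{k,m}].
\]
There is a contraction $U$, with block rows $U_1,\dots,U_n$ of the same size as the $Z_k$, such that
\[
\sum_{k=1}^n\|Z_k-AU_k\|_2^2\le\frac{n^3}m .
\]
\end{lemma}
\begin{proof}
Since $z_kz_k^*\le na^2$, we can write $z_k=ay_k$ with $\|y_k\|^2\le n$. For $b\in M_N$ let $b^{(i)}$ denote $b$ acting on the $i$-th factor of $(\mathbb C^N)^{\otimes m}$. Then $Z_k=AY_k$, where $Y_k=m^{-1/2}[y_k^{(1)}\ \cdots\ y_k^{(m)}]$. Let $Y$ be the matrix with block rows $Y_1,\dots,Y_n$. Put $H=YY^*$, and take a polar decomposition $Y=H^{1/2}U$ with $\|U\|\le1$. As $(\sqrt t-1)^2\le(t-1)^2$ for $t\ge0$,
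\[
\sum_k\|Z_k-AU_k\|_2^2=\|(I_n\otimes A)(H^{1/2}-I)U\|_2^2\le\tr\big((I_n\otimes A^2)(H-I)^2\big).
\]
The $(k,l)$ block of $H-I$ is $\frac1m\sum_ih_{kl}^{(i)}$, where $h_{kl}=y_ky_l^*-\delta_{kl}I$. By orthonormality,
\[
\tr(a^2h_{kl})=\tr(z_kz_l^*)-\delta_{kl}=0 .
\]
So when we expand $(H-I)^2$, the terms involving two different tensor factors contribute nothing. We are left with
\[
\frac1m\sum_{k,l}\tr(a^2h_{kl}h_{lk})=\frac1m\sum_{k,l}\big(\|z_ky_l^*\|_2^2-\delta_{kl}\big)\le\frac{n^3}m .\qedhere
\]
\end{proof}

\begin{props}\label{prop:one}
Let $E$ be an $n$-dimensional subspace of the quotient, $p=\lceil\log_2n\rceil$ and $L=2+10p$. For each finite matrix $z$ over $E$ there is a lifting $s$ of $E$ with $\|s\|\le\sqrt n$ and $\|sz\|_2\le L\|z\|_2$.
\end{props}
\begin{proof}
We may assume that $\|z\|_2=1$ and, adding zeros, that $z\in M_N(E)$ with $N^2\ge n$. By (S5) there is a Schmidt decomposition
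\[
z=\sum_{k=1}^nt_kz_k\otimes e_k,\qquad t_k\ge0,\quad\sum_kt_k^2=1,
\]
where $(z_k)$ is orthonormal in $M_N$ and $(e_k)$ is an orthonormal basis of $E$. Reflexivity is a three space property, so $X$ is reflexive and there are unit vectors $\xi_k\in X$ with $q\xi_k=e_k$. Define $se_k=\xi_k$. Then $\|s\|\le\sqrt n$.

Apply Lemma \ref{lem:split} with $m=2^{3p}\ge n^3$, and consider
\[
\Xi=\sum_kt_kZ_k\otimes\xi_k,\qquad\Xi'=\sum_kt_kAU_k\otimes\xi_k .
\]
By (S2) and the Cauchy--Schwarz inequality,
\[
\|\Xi-\Xi'\|_2\le\sum_kt_k\|Z_k-AU_k\|_2\le1 .
\]
The matrix $\Xi$ is a row of $m$ blocks. Each is obtained from $m^{-1/2}a^{\otimes(m-1)}\otimes sz$ by permuting tensor factors. By (S1) and (S2), each block has norm $m^{-1/2}\|sz\|_2$, and its image under $q$ has norm $m^{-1/2}$. Lemma \ref{lem:row} gives
\[
\|sz\|_2\le\|\Xi\|_2+3\gamma p .
\]
On the other hand $\Xi'=[t_1A\otimes\xi_1\ \cdots\ t_nA\otimes\xi_n]\,U$. Here the $k$-th block and its image under $q$ both have norm $t_k$. So (S1) and Lemma \ref{lem:row} give
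\[
\|\Xi'\|_2\le1+\gamma p .
\]
Together, $\|sz\|_2\le2+4\gamma p\le L$.
\end{proof}

It remains to find one lifting that works for all $z$. We use a minimax argument, as is usual for extension theorems of Maurey's type \cite{Maurey}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $X$ is reflexive, the liftings of $E$ of norm at most $\sqrt n$ form a weakly compact convex set $\mathcal S$. For each finite matrix $z$ over $E$, the function
\[
\Phi_z(s)=\|sz\|_2^2-L^2\|z\|_2^2
\]
is convex and norm continuous on $\mathcal S$, hence weakly lower semicontinuous. By (S2), a convex combination $\sum_i\alpha_i\Phi_{z^i}$ equals $\Phi_z$ for $z=\bigoplus_i\sqrt{\alpha_i}\,z^i$. Proposition \ref{prop:one} therefore shows that each such combination is nonpositive somewhere on $\mathcal S$. By the minimax theorem \cite{Fan}, any finitely many of the sets $\{\Phi_z\le0\}$ have a common point. By compactness they all have a common point $s$, and $\|s\|_{cb}\le L$ by (S3).

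The bound on $\delta_X$ follows from Lemma \ref{lem:distance}(1), and a general complete extension can be normalized as in Section \ref{sec:2}. Finally, $o(\ell_2)(\frac12)=OH$ \cite{PisierOH}. In $do(\ell_2)(\frac12)$ the lifting $x\mapsto(x,0)$ has norm one. By Lemma \ref{lem:distance}(2) and Theorem \ref{thm:A}, every $n$-dimensional subspace of $\ell_2\times\{0\}$ is at distance at least $\frac1{21}\log n$ from $OH_n$.
\end{proof}

\section{Complete extensions of $OH$ with prescribed growth}\label{sec:5}

\begin{theorem}\label{thm:C}
Let $\omega:\mathbb N\to[1,\infty)$ be nondecreasing, with $\omega(1)=1$ and $\omega(2n)\le\omega(n)+1$. There is a complete extension $X_\omega$ of $OH$, isometric to $\ell_2$ as a Banach space, such that
\[
\lambda(E)\asymp\mu(F)\asymp\delta_{X_\omega}(n)\asymp\omega(n)
\]
for all $n$-dimensional subspaces $E$ and quotients $F$ of $OH$. If $\omega$ is unbounded, $X_\omega$ is completely singular and completely cosingular.
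\end{theorem}

The construction uses a Lipschitz function, as in \cite{KP}, and a differential of the real interpolation method, as in \cite{JRW}. Let $\mathcal G$ be the space of sequences $u=(u_k)_{k\in\mathbb Z}$ in $\ell_2$ with $\sum_k(4^k+4^{-k})\|u_k\|^2<\infty$. Its matrix norms are
\[
\|u\|=\max\Big\{\Big\|\sum_k4^k|u_k|_r^2\Big\|^{1/2},\ \Big\|\sum_k4^{-k}|u_k|_c^2\Big\|^{1/2}\Big\}.
\]
Thus $\mathcal G$ is a closed subspace of $R\oplus_\infty C$, on which multiplication by a bounded scalar sequence is completely bounded by the supremum of that sequence. Note that $\|u_k\|_R\le2^{-k}\|u\|$ and $\|u_k\|_C\le2^k\|u\|$. Put $\Sigma u=\sum_ku_k$.

The next lemma is a version of the known representation of $OH$ as a quotient of a subspace of $R\oplus C$ \cite{Junge,Xu,JX}. We include a proof.

\begin{lemma}\label{lem:quotient}
For $x\in M_N(\ell_2)$ we have $\|x\|_{OH}\asymp\inf\{\|u\|:\Sigma u=x\}$.
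\end{lemma}
\begin{proof}
For positive matrices $\rho,\sigma$ of trace one let
\[
\Psi(u;\rho,\sigma)=\sum_k\big(4^k\tr(\rho|u_k|_r^2)+4^{-k}\tr(\sigma|u_k|_c^2)\big).
\]
This is convex in $u$, and affine and continuous in $(\rho,\sigma)$. Its maximum over $(\rho,\sigma)$ lies between $\|u\|^2$ and $2\|u\|^2$. By the minimax theorem and \eqref{eq:OH}, it suffices to show that for fixed $\rho,\sigma$,
\begin{equation}\label{eq:fixed}
\inf_{\Sigma u=x}\Psi(u;\rho,\sigma)\asymp\sum_i\tr(\rho^{1/2}x_i\sigma^{1/2}x_i^*).
\end{equation}
Multiplying by unitaries on both sides, we may take $\rho$ and $\sigma$ diagonal, with entries $\rho_a$ and $\sigma_b$. In terms of the entries $u_k^{ab},x^{ab}\in\ell_2$, we have $\Psi=\sum_{a,b,k}(4^k\rho_a+4^{-k}\sigma_b)\|u_k^{ab}\|^2$, and the right side of \eqref{eq:fixed} is $\sum_{a,b}\sqrt{\rho_a\sigma_b}\,\|x^{ab}\|^2$. We minimize entry by entry. If $\rho_a\sigma_b=0$ the infimum is zero. Otherwise, by the Cauchy--Schwarz inequality, it is
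\[
\|x^{ab}\|^2\Big(\sum_k\frac1{4^k\rho_a+4^{-k}\sigma_b}\Big)^{-1}\asymp\sqrt{\rho_a\sigma_b}\,\|x^{ab}\|^2 .
\]
The last step holds because $\sum_k(4^kt+4^{-k}t^{-1})^{-1}$ is a positive continuous function of $t>0$ which is invariant under $t\mapsto4t$.
\end{proof}

Define $\varphi(k)=\omega(16^{|k|})-1$ for $k\in\mathbb Z$. Then $\varphi(0)=0$ and $|\varphi(k+1)-\varphi(k)|\le4$. The formula $\Sigma_\varphi u=\sum_k\varphi(k)u_k$ defines a bounded map $\mathcal G\to\ell_2$.

\begin{lemma}\label{lem:kernel}
If $u\in M_N(\mathcal G)$ and $\Sigma u=0$, then $\|\Sigma_\varphi u\|_{OH}\lesssim\|u\|$.
\end{lemma}
\begin{proof}
Let $v_k=\sum_{l\le k}u_l=-\sum_{l>k}u_l$. Then
\[
2^kv_k=-\sum_{l\ge1}2^{-l}\,2^{k+l}u_{k+l},\qquad2^{-k}v_k=\sum_{l\ge0}2^{-l}\,2^{-(k-l)}u_{k-l}.
\]
The triangle inequality in $R$ and in $C$ gives $\|v\|\le2\|u\|$. Summing by parts, we get $\Sigma_\varphi u=\sum_k(\varphi(k)-\varphi(k+1))v_k$. Now apply Lemma \ref{lem:quotient}.
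\end{proof}

Let $X_\omega$ be $\ell_2\times\ell_2$, regarded as the quotient of $\mathcal G\oplus_\infty OH$ under the map $(u,w)\mapsto(\Sigma u,\Sigma_\varphi u+w)$. Its matrix norms are
\[
\|(x,y)\|=\inf_{\Sigma u=x}\max\{\|u\|,\|y-\Sigma_\varphi u\|_{OH}\}.
\]
By Lemmas \ref{lem:quotient} and \ref{lem:kernel}, for every $u$ with $\Sigma u=x$ we have
\begin{gather}
\|x\|_{OH}\lesssim\|(x,y)\|\le\|u\|+\|y-\Sigma_\varphi u\|_{OH},\label{eq:X1}\\
\|y-\Sigma_\varphi u\|_{OH}\lesssim\|(x,y)\|+\|u\|.\label{eq:X2}
\end{gather}
Taking $x=0$ and $u=0$ shows that $j(y)=(0,y)$ is a completely isomorphic embedding of $OH$. Taking $y=\Sigma_\varphi u$ shows that $q(x,y)=x$ is a complete surjection onto $OH$. So $X_\omega$ is a complete extension of $OH$, with absolute constants. For vectors $x,y\in\ell_2$, taking $u$ supported at $0$ gives
\begin{equation}\label{eq:level1}
\|(x,y)\|\asymp\|x\|+\|y\|.
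\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\dim E=n$, and choose $l\ge0$ with $16^l\le n<16^{l+1}$. Then $1+\varphi(l)\asymp1+\varphi(l+1)\asymp\omega(n)$.

We first bound $\lambda(E)$ from below. Let $x\mapsto(x,Tx)$ be a lifting with c.b.\ norm $K$. By \eqref{eq:level1} and homogeneity, $1\lesssim K$ and $\|T\|_{cb}\lesssim K$. Let $x$ be a row of $16^l$ orthonormal vectors of $E$. Then $\|x\|_R=4^l$, $\|x\|_C=1$ and $\|x\|_{OH}=2^l$. The sequence $u$ with $u_{-l}=x$ and all other terms zero has norm $2^l$. So \eqref{eq:X2} gives $\|Tx-\varphi(l)x\|_{OH}\lesssim2^lK$. Hence $\varphi(l)\lesssim K$, and $\omega(n)\lesssim\lambda(E)$.

For the upper bound put $m=l+1$, and let $x\in M_N(E)$ with $\|x\|_{OH}=1$. By \eqref{eq:quarter}, $\|x\|_R$ and $\|x\|_C$ are at most $2^m$. Choose $u$ with $\Sigma u=x$ and $\|u\|\lesssim1$. Define $u'$, supported in $[-m,m]$, by $u'_k=u_k$ for $|k|<m$ and
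\[
u'_m=\sum_{k\ge m}u_k,\qquad u'_{-m}=\sum_{k\le-m}u_k .
\]
We have $2^m\|u'_m\|_R\le2\|u\|$. Since $u'_m=x-\sum_{k<m}u_k$, we also have $2^{-m}\|u'_m\|_C\le1+\|u\|$. The symmetric estimates hold for $u'_{-m}$. Thus $\Sigma u'=x$ and $\|u'\|\lesssim1$. As $|\varphi|\le\varphi(m)$ on the support of $u'$, Lemma \ref{lem:quotient} gives $\|\Sigma_\varphi u'\|_{OH}\lesssim\varphi(m)$. By \eqref{eq:X1}, the lifting $x\mapsto(x,0)$ of $E$ has c.b.\ norm $\lesssim\omega(n)$.

Next let $F=OH/E^\perp$. We identify $F$ with $E$, and the quotient map with the orthogonal projection $P$. By homogeneity of $R$, $C$ and $OH$, the map $(x,y)\mapsto(Px,Py)$ is completely contractive on $X_\omega$. Since $(0,Py)=(Px,Py)-(Px,0)$, the extension $(x,y)\mapsto Py$ of $P$ has c.b.\ norm $\lesssim\omega(n)$. Conversely, let $\tilde P$ be any completely bounded extension. Each $x\in M_N(E)$ has a preimage $\xi=(x,y)$ with $y\in M_N(E)$ and $\|\xi\|\lesssim\|x\|_{OH}$. Then $\xi-j\tilde P\xi=(x,-\tilde P(x,0))$ depends only on $x$, and does so linearly. Therefore $\lambda(E)\lesssim1+\|\tilde P\|_{cb}\lesssim\|\tilde P\|_{cb}$, and $\mu(F)\asymp\omega(n)$.

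After normalizing the sequence, Lemma \ref{lem:distance} and \eqref{eq:level1} give $\delta_{X_\omega}(n)\asymp\omega(n)$. Lemma \ref{lem:sing} gives complete singularity and cosingularity when $\omega$ is unbounded.

Finally, by \eqref{eq:level1} there is a Hilbert norm $|\cdot|$ on $X_\omega$ with $\|\cdot\|\le|\cdot|\lesssim\|\cdot\|$. Replace each matrix norm by its maximum with the corresponding norm of $\min(X_\omega,|\cdot|)$. The new structure is equivalent to the old one with absolute constants, and its underlying Banach space is isometric to $\ell_2$.
\end{proof}

\begin{corol}
There is a continuum of completely singular and completely cosingular complete extensions of $OH$, each isometric to $\ell_2$, such that none of them is completely isomorphic to a subspace of another.
\end{corol}
\begin{proof}
Let $t_i=\sum_{1\le l<i}l!$. For an infinite set $A\subset\mathbb N$ put
\[
\omega_A(n)=1+\sum_{i\in A}\min\{(\log_2n-t_i)_+,\,i!\}.
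\]
The intervals $[t_i,t_{i+1}]$ have disjoint interiors, so $\omega_A$ satisfies the hypotheses of Theorem \ref{thm:C}, and it is unbounded. If $i\in A\setminus B$ and $n=2^{t_{i+1}}$, then $\omega_A(n)\ge i!$ and $\omega_B(n)\le1+2(i-1)!$. So if $A\setminus B$ is infinite, then $\delta_{X_{\omega_A}}/\delta_{X_{\omega_B}}$ is unbounded, and $X_{\omega_A}$ does not embed completely isomorphically in $X_{\omega_B}$. Let $A$ range over an almost disjoint family of cardinality continuum.
\end{proof}

\section{Some questions}\label{sec:6}
Theorem \ref{thm:B} identifies the largest possible order of $\delta_X$, but we have not shown that Theorem \ref{thm:C} exhausts the possible orders.

\begin{question}
If $X$ is a complete extension of $OH$, is $\delta_X$ equivalent to a nondecreasing function $\omega$ with $\omega(2n)\le\omega(n)+1$?
\end{question}

The proof of Theorem \ref{thm:B} uses that $S_2[OH]$ is a Hilbert space, while Theorem \ref{thm:A} holds for all Banach spaces.

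\begin{question}
Let $H$ be a homogeneous Hilbertian operator space. Does every complete extension of $H$ satisfy $\lambda(E)=O(\log\dim E)$?
\end{question}

\end{document}
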